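\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fU}{\mathfrak U}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spf}{\operatorname{Spf}}

\title{\'Etale fundamental groups of rigid spaces with good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the \'etale fundamental group of a proper rigid space with good reduction, over an algebraically closed field of mixed or positive characteristic, is topologically finitely generated. The special fibre need not be projective, and the number of generators is bounded in terms of the special fibre alone. We also obtain finite generation whenever the singular locus of the special fibre has a quasi-projective neighbourhood. The proof rests on a Riemann existence theorem for curves glued by semilinear maps.
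\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The \'etale fundamental group of a connected proper variety over an algebraically closed field is topologically finitely generated \cite[X, 2.9]{SGA1}. Grothendieck's proof reduces to curves by taking hyperplane sections, lifts to characteristic zero, and applies the Riemann existence theorem. For a proper rigid analytic space the first step fails, since such a space may contain no curve at all. Scholze \cite{Sch13} proved that a smooth proper rigid space over $\mathbb C_p$ has finite \'etale cohomology, and its fundamental group is expected to be finitely generated. Achinger, H\"ubner, Lara and Stix \cite{AHLS} record this as an open problem, which they learned from Zavyalov.

In this article we settle the problem for spaces with good reduction, both in mixed characteristic and in characteristic $p$. Let $C$ be an algebraically closed non-archimedean field with residue field $k$ of characteristic $p>0$. Generation of profinite groups is always meant topologically. Our main results are as follows.

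\begin{theorem}\label{good}
Let $X_0$ be a smooth proper connected variety over $k$. There is an integer $r$, depending only on $X_0$, such that for every smooth proper formal $\OO_C$-scheme with special fibre $X_0$, the \'etale fundamental group of the generic fibre is generated by $r$ elements.
\end{theorem}

\begin{theorem}\label{general}
Let $\fX$ be a proper admissible formal $\OO_C$-scheme with connected generic fibre $X$. Suppose that the non-smooth locus of the special fibre is contained in a quasi-projective open subset. Then $\pi_1(X)$ is finitely generated.
\end{theorem}

The hypothesis of Theorem \ref{general} holds for good reduction, for a special fibre with a single singular point, and for projective reduction as studied in \cite{HL}. Homomorphisms and cocycles are determined by their values on generators, so we obtain:

\begin{corollary}
For $X$ as in Theorem \ref{general} there is an $r$ such that $X$ has at most $(n!)^r$ finite \'etale covers of degree $n$, and $\dim H^1(X,\mathbb L)\le r\operatorname{rank}\mathbb L$ for every local system $\mathbb L$ over any finite field.
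\end{corollary}

The closest earlier work is \cite{AHLS}, which proves that the \emph{tame} fundamental group of any connected quasi-compact, quasi-separated rigid space over $C$ is finitely generated. Our results include all wild covers. They fall short of the full expectation stated in \cite{AHLS}: we do not treat arbitrary special fibres, and we do not prove finite presentation.

The main difficulty is that curves in $X_0$ need not lift to $\fX$. Using the familiar device of attaching many curves at nodes (see \cite{GHS}), we concentrate the obstruction at the nodes. There it takes the form of linear equations such as $u-u=m$, which have no solution. We then glue the two branches of each node by an automorphism $\sigma$ of a larger ground field. The equation becomes $u-\sigma(u)=m$, and this can be solved. We call the resulting object a \emph{twisted curve}. It is not a curve over a field, but it maps to $X$, and its fundamental group can be computed.

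\begin{theorem}[Theorems \ref{ret} and \ref{charp}]\label{twistedintro}
Let $T$ be a twisted curve of genus $g$. In characteristic zero, $\pi_1(T)$ is the profinite completion of the fundamental group of a closed orientable surface of genus $g$. In characteristic $p$, it is generated by $2g$ elements.
\end{theorem}

A key input is Proposition \ref{rigidity}, which plays the role of the compact restriction maps in the Cartan--Serre argument. It says that a suitably normalized family of covers of a curve becomes constant on a piece lying far enough from the boundary. It lets us remove the twists when the dual graph of $T$ has no short cycles. For every prime $\ell$, the graph has a Galois cover of $\ell$-power degree without short cycles. It follows that $\pi_1(T)$ and the surface group have the same number of homomorphisms to a given finite group modulo almost every prime $\ell$. The two numbers are therefore equal.

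\section{Notations and structure}

Non-archimedean fields are complete and nontrivially valued, with residue characteristic $p$. Points of rigid spaces are Berkovich points. A \emph{cover} is a finite \'etale morphism. A cover of an annulus with coordinate $b$ is \emph{Kummer} if it is a disjoint union of covers $b\mapsto b^j$. The \emph{girth} of a graph is the length of its shortest cycle.

For a profinite group $\Pi$ and a finite group $G$, let $h(\Pi,G)\in\mathbb N\cup\{\infty\}$ be the number of continuous homomorphisms $\Pi\to G$. For a connected space $S$ put
\begin{equation}\label{mass}
h(S,G)=h(\pi_1(S),G)=\sum_Y\frac{|G|}{|\operatorname{Aut}Y|},
\end{equation}
where $Y$ runs over the isomorphism classes of $G$-torsors on $S$.

\subsection{Structure of the paper}
Section 3 defines twisted curves. Section 4 studies families of covers, and Section 5 proves Theorem \ref{twistedintro}. In Section 6 we construct twisted curves in $X$ and prove Theorems \ref{good} and \ref{general}. The appendix contains two elementary lemmas. The following table is an informal guide to the notation.

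\begin{center}
\begin{tabular}{|l|l|}\hline
Object & How to think of it\\ \hline
$W_v$ & a projective curve with some open discs removed\\ \hline
$N_e$ & an annulus $xy=\epsilon_e$ joining two such pieces\\ \hline
$\sigma_e$ & the change of scalars made on crossing $N_e$\\ \hline
$Z$ & a curve mapping to $X_0$, with many nodes\\ \hline
$Z^\dagger$ & the generic fibre of a twisted lift of $Z$\\ \hline
\end{tabular}
\end{center}

\subsection{Results that we quote}

\begin{theorem}[{L\"utkebohmert \cite[Theorems 2.1 and 2.2]{Lut}; see also \cite[Theorem 2.4.3]{Ram}}]\label{lut}
For each $n$ there is $c_n\in(0,1)$, depending only on $n$ and $|p|$, with the following property. Over an algebraically closed non-archimedean field of characteristic zero, a cover of degree $n$ of $\{|b|\le r\}$ splits over $\{|b|\le c_nr\}$. A cover of degree $n$ of $\{r_1\le|b|\le r_2\}$ is Kummer over $\{r_1/c_n\le|b|\le c_nr_2\}$.
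\end{theorem}

\begin{theorem}[{Kedlaya--Xiao \cite[Theorem 2.2.6]{KX}}]\label{kx}
Let $K$ have characteristic zero, let $L$ be the completion of $K(b)$ for a Gauss norm, and let $\partial=\partial/\partial b$. Let $E$ be a $\partial$-differential module of rank $n$ on a closed annulus over $L$ with coordinate $x$, where $\partial x=0$. The logarithm of the intrinsic generic $\partial$-radius of convergence of $E$ at the Gauss point $|x|=\rho$ is a piecewise affine function of $\log\rho$, with slopes in $\frac1{n!}\mathbb Z$.
\end{theorem}

We use semistable reduction and skeleta of curves freely \cite{BL,BPR}, together with three standard facts.

\begin{enumerate}[(F1)]
\item An admissible $\OO_K$-algebra with reduced special fibre is the ring of power-bounded elements of its generic fibre \cite[Proposition 1.1]{BLR}. Hence one fibre is connected if and only if the other is. Conversely, if $K$ is algebraically closed, the power-bounded elements of a reduced affinoid algebra form an admissible algebra with reduced special fibre. It is finite over any other model, and finite maps of affinoids induce finite maps of these algebras \cite[6.4]{BGR}.
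\item The Stein factorization of a smooth proper family of curves is finite \'etale over the base and commutes with base change.
\item Let $S$ and $D$ be affinoid, let $Q$ be a cover of $S\times D$, and let $s\in S$. A section of $Q$ over $D_{\mathcal H(s)}$ extends over $S'\times D$ for some neighbourhood $S'$ of $s$. This is Hensel's lemma for idempotents.
\end{enumerate}

\section{Twisted curves and their covers}

Let $K$ be an algebraically closed non-archimedean extension of $C$.

\begin{definition}\label{twisted}
A \emph{twisted curve} $T$ over $K/C$ is given by:
\begin{enumerate}[(a)]
\item a finite connected graph $\Gamma$, each edge $e$ having half-edges $e^+$ and $e^-$;
\item for each vertex $v$, a smooth connected projective curve $P_v$ over $K$;
\item pairwise disjoint closed discs $D_h\subset P_v$, one for each half-edge $h$ at $v$, with coordinates $x_h\colon D_h\cong\{|x|\le1\}$;
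\item for each edge $e$, an element $\epsilon_e\in K$ with $0<|\epsilon_e|<1$, and an isometric $C$-automorphism $\sigma_e$ of $K$.
\end{enumerate}
Put
$$W_v=P_v\setminus\bigcup_h\{|x_h|<1\},\qquad N_e=\{xy=\epsilon_e,\ |x|\le1,\ |y|\le1\}.$$
We call $N_e$ a \emph{neck}. We glue its circle $|x|=1$ to the circle $|x_{e^+}|=1$ by $x=x_{e^+}$. We glue its circle $|y|=1$ to the circle $|x_{e^-}|=1$ by the ring isomorphism
$$\sum a_ix_{e^-}^i\longmapsto\sum\sigma_e(a_i)y^i.$$
The \emph{genus} of $T$ is $g(T)=\sum_vg(P_v)+b_1(\Gamma)$.
\end{definition}

A cover of $T$ consists of covers of all the $W_v$ and $N_e$, with identifications over the circles. These form a Galois category, which defines $\pi_1(T)$. A connected Galois cover of the graph $\Gamma$ gives a connected Galois cover of $T$, which is again a twisted curve.

Let $T^0$ be obtained by replacing every $\sigma_e$ by the identity. It is a smooth connected projective curve over $K$ of genus $g(T)$.

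\begin{remark}\label{untwist}
The part of $T$ lying over a subtree of $\Gamma$ is an ordinary $K$-analytic curve. To see this, keep the $K$-structure on one piece and transport it across the gluing maps. This replaces the $P_v$ and $\epsilon_e$ by conjugates, and does not change the genera or the $|\epsilon_e|$.
\end{remark}

\begin{lemma}\label{long}
Suppose that $K$ has characteristic zero. If $|G|=n$ and $|\epsilon_e|\le c_n^2$ for all $e$, then $h(T,G)=h(T^0,G)$.
\end{lemma}

\begin{proof}
Cut each neck along its middle circle $|x|=|y|$, and attach the two halves to the adjacent pieces. Both $T$ and $T^0$ are then glued from the same enlarged pieces along the middle circles. The gluing maps differ by the automorphism of the circle that applies $\sigma_e$ to the coefficients of a Laurent series.

By Theorem \ref{lut}, every $G$-torsor on $T$ or $T^0$ is Kummer on the middle circles. The automorphism above lifts to the tower of covers $y^{1/j}$, by fixing each $y^{1/j}$. This lift commutes with the deck transformations, since $\sigma_e$ fixes the roots of unity. So it acts on the category of Kummer covers by a functor isomorphic to the identity. The two groupoids of $G$-torsors are therefore equivalent.
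\end{proof}

\section{Covers in families}

In this section $K$ is algebraically closed of characteristic zero. A cover of $S\times B$ is \emph{constant} if it is pulled back from $S$. If $B$ is connected, morphisms between constant covers are also pulled back from $S$.

\begin{lemma}\label{criterion}
Let $S$ be affinoid, let $A$ be a closed annulus, and let $Q$ be a cover of $S\times A$. If $Q$ splits over every geometric fibre of $S\times A\to S$, then $Q$ is constant.
\end{lemma}

\begin{proof}
Choose $a\in A(K)$. Let $J$ be the cover of $S\times A$ that parametrizes isomorphisms from $Q|_{S\times a}\times A$ to $Q$. It has a canonical section over $S\times a$. For $s\in S$, the component of $J_s$ through this section has a rational point, so it is geometrically connected. It therefore has degree one. By (F3) the section extends over $S'\times A$ for a neighbourhood $S'$ of $s$. These extensions are unique, so they glue.
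\end{proof}

Fix $n\ge1$ and $0<\lambda<1$, and choose an integer $R=R(n,\lambda)$ with
\begin{equation}\label{R}
R\,|\log\lambda|>n!\,|\log c_n|.
\end{equation}
Let $T$ be a twisted curve with at least one edge, with girth greater than $2R+1$, and with all $|\epsilon_e|\le\lambda$. Fix a vertex $v$ and a point $z_0\in W_v(K)$. Let $U=U(v)$ be the union of the $W_w$ with $w$ at distance at most $R$ from $v$, and of the necks between them. By Remark \ref{untwist} it is a compact $K$-analytic curve. Its boundary lies in the $W_w$ with $w$ at distance exactly $R$.

\begin{lemma}\label{rotation}
Let $A=\{r_1\le|b|\le r_2\}$, and let $Q$ be a cover of degree $n$ of $U\times A$ that splits over $z_0\times A$. Then the action of $\mu_{p^\infty}$ on $A$ lifts to $Q|_{W_v\times A}$.
\end{lemma}

\begin{proof}
Fix $r\in\{r_1,r_2\}$ and put $\partial=\partial/\partial b$. For $z\in U$ let $\eta_z\in U\times A$ be the Gauss point of radius $r$ over $z$. Let $e^{-\varphi(z)}\in(0,1]$ be the intrinsic generic $\partial$-radius of convergence of $\OO_Q$ at $\eta_z$.

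Explicitly, let $U'\subset U$ be affinoid, and let $g_\alpha$ be finitely many generators of the module $\OO_Q$ over $U'\times A$. Write
$$\operatorname{Tr}\Bigl(g_\alpha\cdot\frac{b^j\partial^jg_\beta}{j!}\Bigr)=\sum_if_{j\alpha\beta i}\,b^i,\qquad f_{j\alpha\beta i}\in\OO(U').$$
Since the trace form is perfect, for $z\in U'$ we have
\begin{equation}\label{phi}
\varphi(z)=\max\Bigl\{0,\ \limsup_j\frac1j\log\max_{\alpha,\beta,i}|f_{j\alpha\beta i}(z)|\,r^i\Bigr\}.
\end{equation}
Theorem \ref{lut}, applied to the generic disc at $\eta_z$ in the $b$-direction, gives
\begin{equation}\label{bounded}
0\le\varphi\le|\log c_n|.
\end{equation}

By (F3), $Q$ splits over $D\times A$ for a small disc $D\subset W_v$ about $z_0$. Thus $\varphi$ vanishes at the Gauss point $\zeta$ of $D$. Choose a skeleton $\Sigma$ of $U$, without loop edges, whose vertices include $\zeta$ and the Gauss points of all the circles $|x_h|=1$. We claim that:
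\begin{enumerate}[(i)]
\item $\varphi$ is convex on each closed edge of $\Sigma$;
\item if a vertex $\xi$ is not on the boundary of $U$ and $\delta$ is small, then $\varphi(\xi)$ is at most the average of $\varphi$ over the points of $\Sigma$ at distance $\delta$ from $\xi$;
\item on each open edge, $\varphi$ is piecewise affine with slopes in $\frac1{n!}\mathbb Z$.
\end{enumerate}
Property (iii) is Theorem \ref{kx}. For the others, take $U'$ to be the preimage of a small closed ball of $\Sigma$ under the retraction. For nonzero $f\in\OO(U')$, the function $\log|f|$ is convex along edges. At $\xi$ its slopes in all directions sum to zero, and the slopes into the open discs off $\Sigma$ are nonpositive. So $\log|f|$ satisfies (i) and (ii). Both properties are preserved by the operations in \eqref{phi}.

Suppose that $\varphi$ is positive at some vertex in $W_v$. The graph $\Sigma\cap W_v$ is connected and contains $\zeta$, so it has an edge $[\xi_0,\xi_1]$ with $\varphi(\xi_0)<\varphi(\xi_1)$. By (i), we have $\varphi<\varphi(\xi_1)$ in the interior of this edge. If $\xi_1$ is not on the boundary of $U$, then (ii) gives another edge $[\xi_1,\xi_2]$ on which $\varphi>\varphi(\xi_1)$ at points arbitrarily close to $\xi_1$. By (i), $\varphi$ is strictly increasing along the whole of that edge.

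Repeating this step gives a path from $\xi_1$ along which $\varphi$ is strictly increasing. As $\Sigma$ is finite, the path reaches the boundary of $U$. It therefore crosses $R$ necks and has length at least $R|\log\lambda|$. By (iii), $\varphi$ increases along it by at least $R|\log\lambda|/n!$. This contradicts \eqref{R} and \eqref{bounded}.

Hence $\varphi$ vanishes on the Shilov boundary of $W_v$, for both values of $r$. The corresponding points $\eta_z$ form the Shilov boundary of the reduced affinoid $W_v\times A$. So for every function $g$ on $Q|_{W_v\times A}$ the series
$$\sum_{j\ge0}(u-1)^j\,\frac{b^j\partial^jg}{j!}$$
converges for $|u-1|<1$. It defines a lift of $b\mapsto ub$ that is the identity at $u=1$. The disc $|u-1|<1$ is connected, so by uniqueness of lifts this is a group action.
\end{proof}

The next proof uses descent along $b\mapsto b^p$, as in the Frobenius antecedents of Christol and Dwork \cite{CD}.

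\begin{lemma}\label{annulus}
Let $A$ be an open annulus, and let $Q$ be a cover of degree $n$ of $U\times A$ that splits over $z_0\times A$. Then $Q|_{W_v\times A}$ is constant.
\end{lemma}

\begin{proof}
It is enough to prove constancy over each closed subannulus $A'$. Choose a closed subannulus $A''\subset A$ with $A'$ in its interior. By Lemma \ref{rotation}, $Q|_{W_v\times A''}$ descends along $b\mapsto b^{p^j}$ for every $j$. This map raises all radii to the power $p^j$, and the descended cover still has degree $n$. Take $j$ large and apply Theorem \ref{lut}. It follows that $Q$ is Kummer over $A'$ in every geometric fibre over $W_v$.

By Lemma \ref{criterion}, the pullback of $Q|_{W_v\times A'}$ along $b\mapsto b^{n!}$ comes from a cover $Q^*$ of $W_v$. The descent datum is an action of $\mu_{n!}$ on $Q^*$ over $W_v$. This action is trivial on the fibre over $z_0$. Since $W_v$ is connected, it is trivial.
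\end{proof}

A connected smooth curve is \emph{wide open} if it becomes proper after gluing an open disc along each of finitely many disjoint open annuli.

\begin{proposition}\label{rigidity}
Let $B$ be wide open, and let $Q$ be a cover of degree $n$ of $U\times B$ that splits over $z_0\times B$. Then $Q|_{W_v\times B}$ is constant.
\end{proposition}

\begin{proof}
Let $\bar B$ be the proper curve obtained by gluing in discs. By Lemma \ref{annulus}, $Q|_{W_v\times B}$ is constant over each gluing annulus. It therefore extends to a cover $\bar Q$ of $W_v\times\bar B$, which splits over $z_0\times\bar B$. By (F2), the Stein factorization of $\bar Q\to W_v$ is a cover $Q^*$ of $W_v$. Its fibre over $z_0$ has $n$ points. So $\bar Q\to Q^*\times\bar B$ is a surjective map between covers of degree $n$, and hence an isomorphism.
\end{proof}

\section{The fundamental group of a twisted curve}

\subsection{Changing one neck}

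\begin{proposition}\label{neck}
Let $K$ have characteristic zero, let $|G|=n$, and put $R=R(n,\lambda)$. Let $T$ have girth greater than $4R+2$ and all $|\epsilon_e|\le\lambda$. Let $T'$ be obtained by replacing a single parameter $\epsilon=\epsilon_e$ by $\epsilon'$, with $0<|\epsilon'|\le\lambda$. Then $h(T,G)=h(T',G)$.
\end{proposition}

\begin{proof}
If $\Gamma$ is a tree, then $T$ and $T'$ are projective curves of the same genus, and we are done. Assume that it is not. Let $Y_1,\dots,Y_s$ be pairwise non-isomorphic $G$-torsors on $T$. We construct pairwise non-isomorphic $G$-torsors $Y_i'$ on $T'$ with the same automorphism groups. By \eqref{mass} and symmetry this is enough.

The \emph{level} of a vertex is its distance to the nearer endpoint of $e$. The vertices of level at most $2R$ span a tree $\Delta\ne\Gamma$, and we untwist $T$ over $\Delta$. For $0<|t|<1$, let $P_t$ be the projective curve with graph $\Delta$ in which $e$ has parameter $t$. In $P_t$ the discs $D_h$ of the half-edges leaving $\Delta$ are kept whole.

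Let $I_t\subset P_t$ be the union of the pieces of level at most $R$ and the necks between them. Let $W$ be the union of the $W_v$ of level exactly $R$. Then
$$T=I_\epsilon\cup_WO,\qquad T'=I_{\epsilon'}\cup_WO$$
with the same outer part $O$.

\emph{Step 1: extension.} We forget the $G$-actions until Step 3. Let $h$ be a half-edge leaving $\Delta$. By Krasner's lemma there is a branched cover of $\PP^1$ that is isomorphic to $Y_i$ over the Gauss point of the circle $|x_h|=1$. By (F3), the isomorphism extends to the complement of finitely many residue discs in this circle. Gluing along this complement extends $Y_i$ over $\{|x_h|<1\}$, with finitely many branch points. By GAGA, the part of each $Y_i$ over $\Delta$ thus extends to an algebraic cover of $P_\epsilon\setminus S$. Here $S$ is a finite set contained in the discs just filled.

\emph{Step 2: deformation.} Let $A$ be a closed annulus in $\{0<|t|<1\}$ whose interior open annulus $A^\circ$ contains $\epsilon$ and $\epsilon'$. The $P_t$ form a smooth proper family $\mathcal P\to A$, and $S$ gives disjoint sections. The divisor of any section is relatively ample, so $\mathcal P$ is algebraic over $\OO(A)$ \cite{Con}.

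By \cite[XIII, 4.3 and 4.4]{SGA1}, $\pi_1(\mathcal P\setminus S)$ is a semidirect product of $\pi_1(A)$ with the finitely generated normal subgroup $\pi_1(P_\epsilon\setminus S)$. Hence there are a connected cover $A'\to A$ and a point $b_0$ over $\epsilon$ such that the covers of Step 1 extend from the fibre at $b_0$ to covers $\mathcal Y_i$ of $(\mathcal P\setminus S)_{A'}$. Choose $z_v\in W_v(K)$ for each $v$ of level $R$. After enlarging $A'$, we may assume that each $\mathcal Y_i$ splits over each $z_v\times A'$.

Let $B$ be the connected component of the preimage of $A^\circ$ that contains $b_0$. It is wide open by semistable reduction, and it contains a point $b_1$ over $\epsilon'$. For $v$ of level $R$, the curve $U(v)$ does not contain the neck $N_e$ and does not meet $S$. So $U(v)\times B$ lies in $(\mathcal P\setminus S)_B$, and Proposition \ref{rigidity} gives
$$\mathcal Y_i|_{W\times B}=Y_i|_W\times B.$$
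Define the cover $Y_i'$ of $T'$ by gluing $\mathcal Y_{i,b_1}|_{I_{\epsilon'}}$ to $Y_i|_O$.

\emph{Step 3: morphisms.} Write $I_b\subset P_b$ for the fibres over $b\in B(K)$. We claim that whether a morphism $Y_i|_W\to Y_j|_W$ extends to a morphism $\mathcal Y_{i,b}\to\mathcal Y_{j,b}$ over $I_b$ does not depend on $b$.

Let $\mathcal Q$ be the normalization of $\mathcal P_B$ in the cover $\underline{\Hom}(\mathcal Y_i,\mathcal Y_j)$. By Abhyankar's lemma it is smooth and proper over $B$. The given morphism is a section $\phi$ of $\mathcal Q$ over $W\times B$. The family $\mathcal P_B$ is the union of an inner part, of level at most $R$, and an outer part, of level at least $R$. These meet in $W\times B$.

Restrict $\mathcal Q\sqcup\mathcal P_B$ to the two parts. Glue them back together by the involution over $W\times B$ that exchanges the image of $\phi$ with the extra sheet and fixes everything else. The result $\mathcal Q'$ is finite over $\mathcal P_B$, and it is smooth and proper over $B$. The points $\phi(z_v)$, taken in the inner part, give sections of $\mathcal Q'\to B$.

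If $\phi$ extends over $I_b$, then its extension and the outer extra sheets form a component of $\mathcal Q'_b$ that has degree one over $P_b$ and contains every $\phi(z_v)$. Conversely, such a component restricts over the connected space $I_b$ to a section of $\mathcal Q$ extending $\phi$. By (F2) and the connectedness of $B$, the existence of such a component does not depend on $b$. This proves the claim.

Extensions over $I_b$ are unique. So $\Hom(Y_i,Y_j)$ and $\Hom(Y_i',Y_j')$ are the same subset of $\Hom(Y_i|_O,Y_j|_O)$. In particular $G$ acts on $Y_i'$. This action makes $Y_i'$ a torsor, as we may check on one fibre over $O$. The $Y_i'$ are pairwise non-isomorphic, and $\operatorname{Aut}Y_i'=\operatorname{Aut}Y_i$.
\end{proof}

\subsection{Characteristic zero}

\begin{theorem}\label{ret}
If $K$ has characteristic zero, then $\pi_1(T)\cong\pi_1(T^0)$. Thus $\pi_1(T)$ is the profinite completion of a surface group of genus $g(T)$.
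\end{theorem}

\begin{proof}
We may assume that $\Gamma$ has an edge. Fix a group $G$ of order $n$, and put $\lambda=\max|\epsilon_e|$ and $R=R(n,\lambda)$. Let $\ell$ be a prime not dividing $n$.

The free group $\pi_1(\Gamma)$ is residually a finite $\ell$-group. Only finitely many of its conjugacy classes are represented by closed paths of length at most $4R+2$. So there is a connected Galois cover $\Gamma_\ell\to\Gamma$ of $\ell$-power degree and girth greater than $4R+2$. Let $T_\ell\to T$ and $T_\ell^0\to T^0$ be the induced covers.

By Proposition \ref{neck}, we can make the parameters of $T_\ell$ arbitrarily small, one edge at a time, without changing $h(T_\ell,G)$. Lemma \ref{long} then allows us to remove the twists. The result is a projective curve of the same genus as $T_\ell^0$, so
$$h(T_\ell,G)=h(T_\ell^0,G)<\infty.$$
By Lemma \ref{congruence}, $h(T,G)$ is finite and
$$h(T,G)\equiv h(T_\ell,G)=h(T_\ell^0,G)\equiv h(T^0,G)\pmod\ell.$$
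This holds for infinitely many $\ell$, so $h(T,G)=h(T^0,G)$.

By induction on $|G|$, the two fundamental groups have the same number of surjections onto every $G$. They therefore have the same finite quotients. One of them is finitely generated, so they are isomorphic \cite[\S3.2]{RZ}.
\end{proof}

\subsection{Characteristic $p$}
We pass to a nearby field of characteristic zero, following the principle of close fields \cite{Del} and tilting \cite{Sch12}. We use the following result \cite[Proposition 5.4.53]{GR}. If a ring $D$ is henselian along a nonzerodivisor $\tau$, with $\tau$-adic completion $\hat D$, then $D[1/\tau]$ and $\hat D[1/\tau]$ have equivalent categories of finite \'etale algebras.

\begin{theorem}\label{charp}
If $K$ has characteristic $p$, then $\pi_1(T)$ is generated by $2g(T)$ elements.
\end{theorem}

\begin{proof}
Let $Y$ be a connected $G$-torsor on $T$. It is enough to show that $G$ is generated by $2g(T)$ elements.

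Choose $\varpi\in C$ with $0<|\varpi|<1$. Put $\mathbb A=W(\OO_K)$ and $\tau=[\varpi]$, and give $\mathbb A$ the $(p,\tau)$-adic topology. Choose a semistable model of each $P_v$ in which every $D_h$ is the generic fibre of an open subset $\Spf\OO_K\langle x_h\rangle$. Deformations of nodal curves are unobstructed, so this model has a flat formal lift to $\mathbb A$. The open subsets lift to $\Spf\mathbb A\langle x_h\rangle$.

Remove the origins of these opens, and glue in the necks $\Spf\mathbb A\langle x,y\rangle/(xy-[\epsilon_e])$ using the automorphisms $W(\sigma_e)$. These automorphisms fix $\tau$. We obtain a formal scheme $\mathfrak T$ whose reduction modulo $p$ is a model of $T$. Cover it by finitely many affine opens, each contained in one piece.

For the coordinate ring $D$ of such an open, or of an intersection of them, let $D_m$ be the $\tau$-adic completion of $D[p/\tau^m]$. Put $D_\infty=\varinjlim_mD_m$. This ring is $\tau$-torsion-free and henselian along $\tau$. Since $\bigcup_mD[p/\tau^m]=D+pD[1/\tau]$, its completion is $D/p$. By the result quoted above, the finitely many algebras, $G$-actions and gluing maps that define $Y$ lift uniquely to the rings $D_\infty[1/\tau]$. They are then defined over the rings $D_m[1/\tau]$ for all large $m$.

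Now specialize along $D_m\to D/(p-\tau^m)$. The field $K^\sharp=(\mathbb A/(p-\tau^m))[1/p]$ is an untilt of $K$, so it is algebraically closed of characteristic zero. The $W(\sigma_e)$ act on it isometrically and fix the corresponding untilt $C^\sharp$. We have $\OO_{K^\sharp}/p=\OO_K/\varpi^m$, so for large $m$ the lifts of the $P_v$ have smooth generic fibres over $K^\sharp$. We thus obtain a twisted curve $T^\sharp$ over $K^\sharp/C^\sharp$ of genus $g(T)$, with a $G$-torsor $Y^\sharp$. By Theorem \ref{ret}, it remains to prove that $Y^\sharp$ is connected for large $m$.

It is enough to show that each connected component of $Y$ over each affine open stays connected. Let $E$ be the algebra of such a component, and let $E_\infty$ be its lift to $D_\infty[1/\tau]$. Lifting a Noether normalization of the special fibre makes $D$ finite projective over $F=\mathbb A\langle t\rangle$. By (F1), the ring $E^\circ$ of power-bounded elements is finite over $F/p$ and has reduced connected special fibre. That fibre is torsion-free over a polynomial ring in one variable, so $E^\circ$ is projective over $F/p$.

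The map $F_\infty\to F/p$ is surjective, and $\tau$ acts bijectively on its kernel. Hence
$$F_\infty=F/p\times_{(F/p)[1/\tau]}F_\infty[1/\tau].$$
By Milnor patching, $E^\circ\times_EE_\infty$ is a finite projective $F_\infty$-algebra. It is defined over $F_{m_0}$ for some $m_0$. For large $m>m_0$, its specialization is a flat $\OO_{K^\sharp}$-model of the corresponding part of $Y^\sharp$. The element $p/\tau^{m_0}$ specializes into the maximal ideal, so this model has the same special fibre as $E^\circ$. By (F1) its generic fibre is connected.
\end{proof}

\section{An application to proper rigid spaces}

Until \S\ref{final}, let $\fX$ be as in Theorem \ref{general}. Assume in addition that $X$ is normal of dimension $d\ge2$ and that the special fibre $X_0$ is reduced.

\subsection{A curve with many nodes}
Let $V\subset X_0$ be a quasi-projective open set containing the non-smooth locus. By adding disjoint affine opens we may assume that $V$ is dense. Chow's lemma \cite[5.7.14]{RG} gives a reduced projective scheme $X'\subset\PP^N_k$ and a birational morphism $\nu\colon X'\to X_0$ that is an isomorphism over $V$. We may assume that $X'$ is normal over the smooth locus of $X_0$. Then $\nu$ is an isomorphism over an open set $X^*\supset V$ whose complement has codimension at least two. We also view $X^*$ as an open subset of $X'$.

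Let $m=m'\binom d2$, with $m'$ to be chosen large. Take linear forms $s_0,\dots,s_d$ on $\PP^N$, and scalars $c_{j,\beta}$ for $1\le j\le d$ and $\beta\in\mathbb Z/m$. We choose these scalars and all the coefficients of the forms to be algebraically independent over $k$. Put $t_j=s_j/s_0$.

A \emph{vertex of direction $i$} is a tuple $v=(\alpha_j)_{j\ne i}$ of elements of $\mathbb Z/m$. For such a $v$, and for $\alpha\in(\mathbb Z/m)^d$, define subschemes of $X'$ by
$$Z_v=\{s_j=c_{j,\alpha_j}s_0\text{ for }j\ne i\},\qquad F_\alpha=\{s_j=c_{j,\alpha_j}s_0\text{ for all }j\}.$$
These are generic linear sections. By Bertini's theorems \cite{Jou}, $Z_v$ is a geometrically reduced curve, and it is smooth wherever $X'$ is. Its points lie over points of codimension at most one in $X'$. The scheme $F_\alpha$ is finite \'etale and lies over the generic points of $X'$. The $t_j$ are \'etale coordinates along it. Let $\kappa_0$ be a finite separable extension of the field of coefficients that splits every $F_\alpha$.

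Fix a map $\chi$ from $\mathbb Z/m$ to the set of two-element subsets of $\{1,\dots,d\}$, all of whose fibres have $m'$ elements. For each $\alpha$, write $\chi(\alpha_1+\dots+\alpha_d)=\{i,j\}$. In $\bigsqcup_vZ_v$, glue the two curves of directions $i$ and $j$ through $F_\alpha$ at every point of $F_\alpha$. This gives a curve $Z$ over $\kappa_0$ with a map to $X'$.

We call the glued points \emph{nodes}. If $v$ has direction $i$ and $j\ne i$, the nodes of $Z_v$ whose other branch is tangent to $\partial/\partial t_j$ form a divisor in $|\OO(m')|$. Let $U_v$ be the affine curve obtained by removing the nodes from $Z_v$. Let $U_e\subset Z$ be a small affine neighbourhood of the node $e$.

Choose $a\ge1$ with $H^1(Z_v,\OO(j))=0$ for all $j\ge a-1$. The curves $Z_v$ of a given direction all come from one curve by extension of scalars, so $a$ does not depend on $m'$. The map $\nu$ and the $a$-th Veronese map embed $X'$ in $X_0\times\PP^M$.

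Each $U_v$ and each $U_e$ is regularly immersed in $X_0\times\PP^M$. Over $X^*$, it is locally cut out by a regular sequence in the graph of a morphism. Elsewhere it is a smooth curve in a smooth variety. We therefore have a locally free normal sheaf $\NN$ on $Z$. Its restriction $\NN_v$ to $Z_v$ consists of the sections of the normal bundle of $Z_v$ with at most a simple pole at each node, in the direction of the other branch \cite[Lemma 2.6]{GHS}.

\begin{lemma}\label{vanishing}
For large $m'$, we have $H^1(Z_v,\NN_v)=0$, and $H^0(Z_v,\NN_v)$ surjects onto the fibre $\NN_e$ at each node $e$ of $Z_v$.
\end{lemma}

\begin{proof}
Let $v$ have direction $i$. For $j\ne i$, the vector field $\partial/\partial t_j$ gives a rational section of the normal bundle of $Z_v$, regular at the nodes. It becomes regular after multiplication by a form that vanishes on no component of $Z_v$. The degree $a'$ of this form can be chosen independently of $m'$. Allowing poles at the nodes of direction $j$ gives a map $\OO(m'-a')\to\NN_v$.

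The Euler sequence of $\PP^M$ gives a map $\OO(a)^{M+1}\to\NN_v$. The sum
$$\OO(a)^{M+1}\oplus\OO(m'-a')^{d-1}\longrightarrow\NN_v$$
is generically surjective. Hence $H^1(\NN_v(-1))=0$ when $m'\ge a+a'$. Each node lies in a reduced divisor $F_\alpha\in|\OO(1)|$, so both assertions follow.
\end{proof}

Fix such an $m'$. Note that the construction of $Z$ has used only $X_0$.

\subsection{Lifting the curve}

\begin{lemma}\label{difference}
Let $\sigma$ be an isometric automorphism of a non-archimedean field $K$. Let $f,g\colon\OO_K^r\to\OO_K^s$ be surjective linear maps, and let $c\in\OO_K^s$. Let $K'$ be the completion of $K(u_1,\dots,u_r)$ for the Gauss norm. Then $\sigma$ extends to an isometric automorphism of $K'$ such that
$$f(u)-\sigma(g(u))=c.$$
\end{lemma}

\begin{proof}
Both $g(u)$ and $f(u)-c$ can be completed to affine coordinate systems of $\OO_K[u_1,\dots,u_r]$. Let $\sigma$ send the first system to the second. This preserves the Gauss norm.
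\end{proof}

Let $K_0/C$ be an extension with residue field $\kappa_0$ and the same value group as $C$. Then $\kappa_0$ is the filtered colimit of the rings $\Lambda=\OO_{K_0}/\varpi$, for $\varpi\in C$ with $0<|\varpi|<1$. Put $\mathfrak P=\fX\times\PP^M$.

For a suitable $\varpi$, the curves $Z_v$, the nodes and the map to $X_0\times\PP^M$ descend to flat proper curves over $\Lambda$, glued along sections and mapping to $\mathfrak P_\Lambda$. We may assume that the $U_v$ and $U_e$ remain regularly immersed. We keep the same notation over $\Lambda$. By Lemma \ref{vanishing} and cohomology and base change, $H^1(Z_v,\NN_v\otimes_\Lambda L)=0$ for every $\Lambda$-module $L$. Moreover, finitely many global sections of $\NN_v$ generate the free $\Lambda$-module $\NN_e$ at every node $e$ of $Z_v$.

At each node $e$, call the two adjacent vertices $v(e)$ and $w(e)$. Let $K/K_0$ be an extension with an isometric $K_0$-automorphism $\sigma_e$ for each node. A \emph{twisted lift} of $Z$ modulo $\varpi^n$ consists of flat lifts $\tilde U_v,\tilde U_e\subset\mathfrak P\otimes\OO_K/\varpi^n$ of the base changes of $U_v$ and $U_e$ to $\OO_K/\varpi$, such that
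\begin{equation}\label{match}
\tilde U_e=\tilde U_{v(e)}\ \text{ over }U_e\cap U_{v(e)},\qquad\tilde U_e=\sigma_e\tilde U_{w(e)}\ \text{ over }U_e\cap U_{w(e)}.
\end{equation}

\begin{proposition}\label{lift}
There are $K$ and $(\sigma_e)$ for which $Z$ has compatible twisted lifts modulo all $\varpi^n$, and for which the residue field $\kappa$ of $K$ is purely transcendental over $\kappa_0$.
\end{proposition}

\begin{proof}
For $n=1$ take $K=K_0$. Suppose that we have a twisted lift modulo $\varpi^n$, and put $L=\OO_K/\varpi$. Each $\tilde U$ is affine and regularly immersed. Its flat lifts modulo $\varpi^{n+1}$ therefore exist, and they form a torsor under $\Gamma(U,\NN\otimes_\Lambda L)$. This structure is compatible with the $\sigma_e$, because they fix $\varpi$.

Choose arbitrary lifts. The failure of \eqref{match} is measured by sections $\delta_e^+$ and $\delta_e^-$ of $\NN\otimes L$ on the two punctured branches of $U_e$. If we change the lifts by sections $u_v$ and $u_e$, these become
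$$\delta_e^++u_{v(e)}-u_e,\qquad\delta_e^-+\sigma_eu_{w(e)}-u_e.$$
Since $H^1(Z_v,\NN_v\otimes L)=0$, we can prescribe the polar parts of $u_v$ at all the nodes of $Z_v$. So we may assume that $\delta_e^+$ and $\delta_e^-$ are regular at $e$ on their branches.

These two sections come from a single section $u_e$ on $U_e$ exactly when their values at $e$ agree. It remains to find global sections $u_v$ of $\NN_v\otimes L$ with
$$u_{v(e)}(e)-\sigma_e\bigl(u_{w(e)}(e)\bigr)=\delta_e^-(e)-\delta_e^+(e)\qquad\text{for all }e.$$
Write each $u_v$ as a combination of the finitely many sections chosen above, with indeterminate coefficients. For each $e$, both evaluation maps are surjective linear maps in these indeterminates. Lift them and the right-hand side to $\OO_K$, and apply Lemma \ref{difference} to each $\sigma_e$. This solves all the equations over a single Gauss extension $K'$ of $K$.

Repeat this step, and take the completion of the union of the fields obtained.
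\end{proof}

We obtain admissible affine formal curves $\fU_v$ and $\fU_e$ over $\OO_K$, mapping to $\fX$.

\subsection{Connectedness}
The following proof adapts the classical two-point proof of Bertini's irreducibility theorem.

\begin{proposition}\label{connected}
Let $Y\to X$ be a connected cover and $v$ a vertex. The pullback of $Y$ to the generic fibre of $\fU_v$ is geometrically connected.
\end{proposition}

\begin{proof}
By (F1), $Y$ has a model $\fY$ that is finite over $\fX$ and has reduced special fibre $Y_0$.

\emph{Step 1: $Y_0\setminus F$ is connected for every closed $F$ of codimension at least two.} An idempotent on $Y_0\setminus F$ lifts to an idempotent on its tube in $Y$. We show that the latter extends to $Y$, and is therefore trivial. Extensions are unique, so we can work on an affine open of $\fY$. Choose a finite map from this open to formal affine $d$-space, and enlarge $F$ to the preimage of its image $F'$.

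Since $Y$ is normal, the ring of functions on the generic fibre of our open is a reflexive module over the Tate algebra in $d$ variables. It is therefore the kernel of a map of finite free modules. So it is enough to know that functions on the tube of the complement of $F'$ extend to the polydisc. This can be checked modulo each $\varpi^n$, where it holds because affine space has fibrewise depth at least two along $F'$.

\emph{Step 2: the special fibre.} Let $U$ be the part of $(U_v)_\kappa$ lying over $X^*$, and let $\fU\subset\fU_v$ be the corresponding open. Since $U$ is dense, the generic fibre of $\fU$ meets every geometric connected component of that of $\fU_v$. It is thus enough to prove the proposition for $\fU$. Put $\fY'=\fY\times_\fX\fU$, with special fibre $Y_0'=Y_0\times_{X_0}U$.

We claim that $Y_0'$ is geometrically connected. Each irreducible component of $Y_0$ has dimension $d$. Its pullback to the generic linear section $U$ is geometrically irreducible by \cite[Th\'eor\`eme 6.3]{Jou}. By Step 1, any two components of $Y_0$ are linked by a chain in which consecutive components meet in dimension $d-1$.

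The image of such an intersection contains a prime divisor of $X_0$, whose generic point lies in $X^*$. The curve $Z_v$ meets the strict transform of this divisor, at points lying over that generic point. These points are not nodes, so they belong to $U$. Hence the pullbacks of consecutive components meet, which proves the claim.

Next we claim that $Y_0'\times_\kappa Y_0'$ is reduced. Let $\kappa_1$ be the field generated over $k$ by the coefficients of the $d-1$ equations of $Z_v$. The extension $\kappa/\kappa_1$ is separable. Let $Y^*$ be the part of $Y_0$ over $X^*$. Consider the incidence scheme of a point of $Y^*$ and $d-1$ linear forms vanishing at its image. It is a vector bundle over $Y^*$, so it is reduced. So is its generic fibre over the space of forms. Now $Y_0'$ is open in the base change of this fibre from $\kappa_1$ to $\kappa$. It is thus a reduced curve, and in particular Cohen--Macaulay.

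The incidence scheme of two points of $Y^*$ with distinct images in $X^*$ is likewise a vector bundle over an open subset of $Y^*\times_kY^*$. So $Y_0'\times_\kappa Y_0'$ is reduced away from the preimage of the diagonal of $U$. It is a generically reduced Cohen--Macaulay surface, and hence it is reduced.

\emph{Step 3: the generic fibre.} Locally, $\fU$ is cut out in $\mathfrak P_{\OO_K}$ by lifts of the $M$ equations of a graph and of $d-1$ generic linear forms. These equations also form a regular sequence on $(Y_0\times\PP^M)_\kappa$, since a generic form vanishes at no associated point. Hence $\fY'$ is flat over $\OO_K$.

By Step 2 and (F1), the generic fibre of $\fY'\times\fY'$ is connected. The generic fibre $Y'$ of $\fY'$ is then connected too. If it were not geometrically connected, $\OO(Y')$ would contain a nontrivial finite separable extension $L/K$. The idempotents of $L\otimes_KL$ would then disconnect $Y'\times_KY'$.
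\end{proof}

\subsection{Proof of Theorems \ref{good} and \ref{general}}\label{final}
We first keep the assumptions of this section. Let $\bar K$ be a completed algebraic closure of $K$, and extend the $\sigma_e$ to it. Glue the generic fibres of the $\fU_v$ and $\fU_e$ over $\bar K$ by \eqref{match}, and call the result $Z^\dagger$. The gluing maps are $C$-linear and commute with the maps to $X$, so covers of $X$ pull back to $Z^\dagger$. Replace $Z^\dagger$ by the connected component that contains the generic fibre of one $\fU_v$. By Proposition \ref{connected},
$$\pi_1(Z^\dagger)\longrightarrow\pi_1(X)$$
is surjective.

We claim that the normalization of $Z^\dagger$ is a finite disjoint union of twisted curves over $\bar K/C$. The tube of a node is $\{xy=\epsilon,\ |x|<1,\ |y|<1\}$ for some $\epsilon$ with $|\epsilon|<1$ \cite[\S2]{BL}. If $\epsilon=0$, normalization separates it into two discs. Otherwise it is an open annulus, and we choose a closed subannulus $N_e$ of positive length in it.

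Remove the interior open annulus of each $N_e$ from the normalization. For each $v$ there remains a compact smooth $\bar K$-curve. As $Z_v$ is proper, the points over its generic points are interior \cite{Tem}. So the boundary of this curve consists of the Gauss points of the end circles of the $N_e$. Gluing a disc along each end circle gives a compact smooth curve without boundary, which is therefore projective. Its connected components, together with the $N_e$ and $\sigma_e$, give the data of Definition \ref{twisted}. This proves the claim.

By Theorem \ref{twistedintro} and Lemma \ref{descent}, $\pi_1(Z^\dagger)$ is finitely generated. Hence so is $\pi_1(X)$.

If $X_0$ is smooth, then so are the $Z_v$. In this case $Z^\dagger$ has at most one singular point for each node, and that point is an ordinary double point. Each twisted curve above has genus at most $\sum_vg(Z_v)$ plus the number of nodes. The bound in Lemma \ref{descent} thus depends only on $Z$, and hence only on $X_0$. In dimension at most one, $X$ is a point or a projective curve of the same genus as $X_0$. This proves Theorem \ref{good}.

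Finally, let $\fX$ be arbitrary as in Theorem \ref{general}, and let $\tilde X$ be the normalization of $X_{\rm red}$. By (F1) it has a model $\tilde\fX$ that is finite over $\fX$ and has reduced special fibre. The map $\tilde\fX\to\fX$ is an isomorphism over the smooth locus of $\fX$. So the hypothesis of Theorem \ref{general} holds for each connected component of $\tilde\fX$. We have just treated the components of dimension at least two, and the others have algebraic generic fibre. Lemma \ref{descent} completes the proof. \qed

\appendix
\section{Two lemmas on profinite groups}

\begin{lemma}\label{congruence}
Let $\Pi'$ be an open normal subgroup of a profinite group $\Pi$, such that $L=\Pi/\Pi'$ is an $\ell$-group. Let $G$ have order prime to $\ell$, and suppose that $h(\Pi',G)$ is finite. Then $h(\Pi,G)$ is finite, and $h(\Pi,G)\equiv h(\Pi',G)\pmod\ell$.
\end{lemma}

\begin{proof}
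The groups $\Pi$ and $\Pi'$ have the same image under any homomorphism to a group of order prime to $\ell$. Applying this to $G\times G$ shows that restriction from $\Hom(\Pi,G)$ to $\Hom(\Pi',G)$ is injective.

The group $L$ acts on the $G$-conjugacy classes in $\Hom(\Pi',G)$, and it fixes the class of any restriction. Conversely, suppose that it fixes the class of $\rho$, and let $H$ be the image of $\rho$. Then $\ker\rho$ is normal in $\Pi$, and $\Pi/\ker\rho=H\rtimes L$ by the Schur--Zassenhaus theorem. Here $L$ acts on $H$ through automorphisms induced by the normalizer of $H$ in $G$. These form a group of order prime to $\ell$, so the action is trivial and $\rho$ extends to $\Pi$.

The remaining classes fall into orbits of size divisible by $\ell$. Classes in one orbit have the same cardinality, so the congruence follows.
\end{proof}

The next lemma is the descent argument of \cite[IX, 5.2]{SGA1}. It applies to rigid spaces and, with the same proof, to the glued space $Z^\dagger$.

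\begin{lemma}\label{descent}
Let $S'\to S$ be finite and surjective, with $S$ connected. Suppose that $S'$ has $a$ connected components, each with fundamental group generated by $r$ elements, and that $S'\times_SS'$ has $b$ connected components. Then $\pi_1(S)$ is generated by $ar+b$ elements.
\end{lemma}

\begin{proof}
Let $Y\to S$ be a connected $G$-torsor. Over each component $S_i'$ of $S'$ choose a component $Y_i$ of the pullback of $Y$, with stabilizer $G_i$. For each component of $S_i'\times_SS_j'$, choose $g\in G$ such that the pullbacks of $Y_i$ and $gY_j$ meet over it. Let $H$ be generated by the $G_i$ and these $b$ elements.

The union of the $HY_i$ is an $H$-torsor inside $Y\times_SS'$. Its two pullbacks to $S'\times_SS'$ meet over every component, so they coincide. It is therefore the preimage of a subset of $Y$. Finite maps are closed, so this subset is open and closed. Thus $H=G$, and every finite quotient of $\pi_1(S)$ is generated by $ar+b$ elements.
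\end{proof}

\begin{thebibliography}{AHLS}
\bibitem[AHLS]{AHLS} P. Achinger, K. H\"ubner, M. Lara and J. Stix, \emph{Tame fundamental groups of rigid spaces}, arXiv:2608.12601.
\bibitem[BPR]{BPR} M. Baker, S. Payne and J. Rabinoff, \emph{On the structure of nonarchimedean analytic curves}, arXiv:1404.0279.
\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.
\bibitem[BL]{BL} S. Bosch and W. L\"utkebohmert, \emph{Stable reduction and uniformization of abelian varieties I}, Math. Ann. 270 (1985).
\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{Formal and rigid geometry IV: the reduced fibre theorem}, Invent. Math. 119 (1995).
\bibitem[CD]{CD} G. Christol and B. Dwork, \emph{Modules diff\'erentiels sur des couronnes}, Ann. Inst. Fourier 44 (1994).
\bibitem[Con]{Con} B. Conrad, \emph{Relative ampleness in rigid geometry}, Ann. Inst. Fourier 56 (2006).
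\bibitem[Del]{Del} P. Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.
\bibitem[GR]{GR} O. Gabber and L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.
\bibitem[GHS]{GHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).
\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.
\bibitem[HL]{HL} D. Hansen and S. Li, \emph{Line bundles on rigid varieties and Hodge symmetry}, Math. Z. 296 (2020).
\bibitem[Jou]{Jou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.
\bibitem[KX]{KX} K. S. Kedlaya and L. Xiao, \emph{Differential modules on $p$-adic polyannuli}, J. Inst. Math. Jussieu 9 (2010); arXiv:0804.1495.
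\bibitem[L\"ut]{Lut} W. L\"utkebohmert, \emph{Riemann's existence problem for a $p$-adic field}, Invent. Math. 111 (1993).
\bibitem[Ram]{Ram} L. Ramero, \emph{Local monodromy in non-archimedean analytic geometry}, Publ. Math. IH\'ES 102 (2005).
\bibitem[RG]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).
\bibitem[RZ]{RZ} L. Ribes and P. Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.
\bibitem[Sch12]{Sch12} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012).
\bibitem[Sch13]{Sch13} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013).
\bibitem[Tem]{Tem} M. Temkin, \emph{On local properties of non-Archimedean analytic spaces}, Math. Ann. 318 (2000).
\end{thebibliography}
\end{document}
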